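\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt,topsep=5pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\rB}{\mathrm B}
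\newcommand{\id}{\mathrm{id}}
\newcommand{\simc}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\RB}{\operatorname{RB}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}_{\mathrm{gp}}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tT}{\widetilde T}
\newcommand{\bG}{\overline G}
\newcommand{\bT}{\overline T}

\title[Rota--Baxter operators beyond the invertible locus]
{Rota--Baxter operators beyond the invertible locus:
classification, representability, and moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bai, Guo and Wang proved that the invertible Rota--Baxter operators on a
connected reductive group in characteristic zero have a discrete good moduli
space. We treat the moduli problem for all Rota--Baxter operators. On a
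connected reductive group, in every characteristic and over every parameter
scheme, we classify them by a sign vector and a triangular homomorphism subject
to a lattice condition. We deduce that the stack of Rota--Baxter operators on a
smooth affine group $G$ has an adequate moduli space if and only if $G^0$ is
reductive. In characteristic zero, the stack is then a gerbe over a disjoint
union of affine homogeneous spaces, and an operator is rigid exactly when $G^0$
normalizes its image. Also in characteristic zero, we show that the stack is
algebraic if and only if $G^0$ is reductive or unipotent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Rota--Baxter operator on a group $G$, in the sense of Guo, Lang and Sheng
\cite{GLS}, is a map $B:G\to G$ such that
\begin{equation}\label{eq:rb}
 B(g)B(h)=B\bigl(gB(g)hB(g)^{-1}\bigr),\quad\forall g,h\in G.
\end{equation}
Such operators produce factorizations of $G$, skew braces and solutions of the
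Yang--Baxter equation. When $G$ is an affine algebraic group and $B$ is a
morphism of schemes \cite{MZL,BGW}, they vary in families and form a functor
$\RB_G$. The purpose of this article is to compute this functor for reductive
groups, and to find all groups for which it has a moduli space.

\subsection{From invertible operators to all operators}

Bai, Guo and Wang \cite{BGW} defined a gauge action of $G$ on $\RB_G$. They
identified the subfunctor $\RB_G^\times$ of invertible operators with a
subfunctor of the endomorphism scheme of $G$, and applied Brion's rigidity
theorem \cite{Brion}. For $G$ connected and reductive in characteristic zero,
their moduli theorem \cite[Theorem 5.2]{BGW} gives
\[
 [\RB_G^\times/G]\simeq\coprod_i\rB C_i
\]
with linearly reductive groups $C_i$, and hence a discrete good moduli space.
They determine the index set for tori and for simple groups.

This method needs invertibility. An arbitrary operator gives two homomorphisms
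to $G$ from a second group structure on the scheme $G$. That structure varies
with the operator and need not be isomorphic to $G$ (Example~\ref{ex:so4}). The
answer changes too: the full moduli space has components of positive dimension
already for $\GL_2$ and for $\SL_2\times\SL_2$.

\subsection{From finite groups and Lie algebras to reductive group schemes}

Our classification has several relatives. Fixed-point free pairs of
homomorphisms were used by Byott and Childs \cite{BC} in Hopf--Galois theory.
Tsang \cite{Tsang} showed that the fixed-point free pairs of endomorphisms of a
power of a finite nonabelian simple group are described by trees. This is the
closest model for our triangularity statement and for the count in
Proposition~\ref{prop:sc}. Two-colored rooted trees also occur in Gubarev's
enumeration of Rota--Baxter operators on a sum of fields \cite{Gub}. Skresanov
\cite{Skr} proved that a compact simple Lie group has only the two obvious
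operators.

For complex Lie algebras, Burde, Dekimpe and Monadjem \cite[Theorem 3.3]{BDM}
proved that the two brackets of a post-Lie algebra are isomorphic when the
subadjacent one is semisimple. They rely on Onishchik's theory of
factorizations, and our use of cohomology in degree three is borrowed from the
same theory \cite{Oni}. These results concern individual structures. For moduli
we need families over possibly nonreduced bases, and we also allow central
tori, all isogeny types and positive characteristic. The facts about schemes of
homomorphisms that we use are due to Grothendieck and Demazure \cite{SGA3},
Brion \cite{Brion} and Cotner \cite{Cot}.

\subsection{Main results: classification and moduli}

Let $G$ be connected and reductive, with $n$ almost simple factors, over an
algebraically closed field of any characteristic. We prove in
Theorem~\ref{thm:class} that
\[
 \RB_G\simeq\coprod_{\epsilon\in\{+,-\}^n}\cN_\epsilon,
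\]
where $\cN_\epsilon$ is an open and closed subscheme of a scheme of
homomorphisms, defined by explicit conditions on cocharacters. When $G$ is
semisimple and simply connected, each $\cN_\epsilon$ is the scheme of nilpotent
endomorphisms of $G$. The classification also identifies the index set in
\cite[Theorem 5.2]{BGW} for every connected reductive group
(Corollary~\ref{cor:inv}).

Now let $G$ be any smooth affine group, and put $\cM_{\RB}(G)=[\RB_G/G]$. In
every characteristic, this stack has an adequate moduli space exactly when
$G^0$ is reductive, and a good moduli space exactly when $G$ is linearly
reductive (Theorem~\ref{thm:exist}). For connected reductive $G$, the
invertible part of the moduli space remains discrete in positive
characteristic. In characteristic zero, the good moduli space takes the form
\[
 \cM_{\RB}(G)\simeq\coprod_i[G/N_i]\longrightarrow\coprod_iG/F_i .
\]
This morphism is a gerbe, and the dimension of its target at $B$ is
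$\dim G-\dim N_G(B(G))$ (Theorem~\ref{thm:moduli}). The theorem of Bai, Guo and
Wang is the case where $G$ is connected and $B$ is invertible.

Finally, in characteristic zero, $\cM_{\RB}(G)$ is an algebraic stack exactly
when $G^0$ is reductive or unipotent (Theorem~\ref{thm:rep}). We do not
determine for which nonreductive groups it is algebraic in positive
characteristic.

Section~\ref{sec:pairs} translates operators into pairs of homomorphisms.
Section~\ref{sec:class} contains the classification and
Section~\ref{sec:moduli} the moduli theorems. Nonreductive groups are treated
in Section~\ref{sec:nonred}, and examples are collected in
Section~\ref{sec:ex}.

\section{Rota--Baxter operators and pairs of homomorphisms}\label{sec:pairs}

We first view an operator as a simply transitive two-sided action on $G$. This
extends the gauge action to an action of $G\times G$. We then record how
homomorphisms of reductive groups behave in families.

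\subsection{Conventions and basic notions}

The field $\bfk$ is algebraically closed, of arbitrary characteristic unless
stated otherwise. Algebraic groups are smooth and affine over $\bfk$. We call
$G$ \emph{reductive} if $G^0$ has trivial unipotent radical, so a reductive
group may be disconnected. Reductive group schemes over a base have connected
fibers, and we use their structure theory as in \cite{SGA3,Conrad}. For such a
group $H$, we write $H'$ for the derived group and $H_{\simc}$ for the simply
connected cover of $H'$.

For a $\bfk$-scheme $S$, the set $\RB_G(S)$ consists of the $S$-morphisms
$G_S\to G_S$ satisfying \eqref{eq:rb}, and $\RB_G^\times(S)$ consists of those
that are isomorphisms of schemes. Two elementary facts will be used often.
First, a morphism between smooth finitely presented $S$-schemes is an
isomorphism if it is so on all geometric fibers. Second, if $X$ and $X'$ are
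affine $\bfk$-schemes, then equality of two $S$-morphisms $X_S\to X'_S$ is a
closed condition on $S$. To see the latter, expand the pullbacks of functions
in a basis of $\cO(X)$.

\subsection{Exact pairs and the two-sided action}

\begin{definition}
An \emph{exact pair} on $G_S$ consists of an $S$-group scheme $H$ and
homomorphisms $\phi_+,\phi_-:H\to G_S$ such that
\[
 \delta:H\longrightarrow G_S,\qquad\delta(h)=\phi_+(h)\phi_-(h)^{-1},
\]
is an isomorphism of schemes.
\end{definition}

The map $\delta$ is the orbit map of $e$ for the action
$h*x=\phi_+(h)x\phi_-(h)^{-1}$. Thus exactness says that $G_S$ is an
$H$-torsor. The next lemma is a form of the factorization in \cite{GLS} and of
the graph description in \cite[Section 2]{BGW}. For equivalence of operators on
finite groups, compare \cite{GG}.

\begin{lemma}\label{lem:pairs}
The rule $B=\phi_-\circ\delta^{-1}$ is a bijection from isomorphism classes of
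exact pairs on $G_S$ to $\RB_G(S)$. The map $(\phi_+,\phi_-)$ identifies $H$
with the closed subgroup
\[
 H_B=\{(gB(g),B(g))\}\subset(G\times G)_S .
\]
Conjugation of $H_B$ defines an action of $G\times G$ on $\RB_G$, and
$G\times\{e\}$ acts by the gauge action of \cite[Theorem 2.3]{BGW}.
\end{lemma}

\begin{proof}
For any morphism $B$, the product of $(gB(g),B(g))$ and $(hB(h),B(h))$ is
$(xB(g)B(h),B(g)B(h))$, where $x=gB(g)hB(g)^{-1}$. So \eqref{eq:rb} says that
the closed subscheme $H_B$ is stable under multiplication. In that case
$B(e)=e$, and the choice $h=B(g)^{-1}g^{-1}B(g)$ supplies inverses. This proves
the first two assertions.

The pair $(\Ad_a\circ\phi_+,\Ad_b\circ\phi_-)$ has difference map
$h\mapsto a(h*a^{-1}b)b^{-1}$, which is an isomorphism because $G_S$ is a
torsor. For $b=e$, the new operator sends $agB(g)a^{-1}B(g)^{-1}$ to $B(g)$.
This is the definition of the gauge action.
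\end{proof}

\begin{lemma}\label{lem:components}
Let $g_1,\dots,g_r$ represent the nonidentity components of $G$. Then
\[
 \RB_G\longrightarrow\RB_{G^0}\times G^r,\qquad
 B\longmapsto\bigl(B|_{G^0},B(g_1),\dots,B(g_r)\bigr),
\]
is a closed immersion of functors.
\end{lemma}

\begin{proof}
Since $B(e)=e$, the operator preserves $G^0_S$. With $b_j=B(g_j)$, equation
\eqref{eq:rb} gives $B(g_jx)=b_jB(b_j^{-1}xb_j)$ for $x\in G^0$. Conversely,
this formula attaches a morphism $G_S\to G_S$ to each $S$-point of
$\RB_{G^0}\times G^r$, and \eqref{eq:rb} for this morphism is a closed
condition on $S$.
\end{proof}

\subsection{Homomorphisms of reductive groups in families}

Let $L$ and $K$ be connected reductive groups with maximal tori $T_L$ and
$T_K$.

\begin{theorem}[{\cite[XXIV, 7.2.3]{SGA3}, \cite[Theorems 1.2 and 1.3]{Cot}}]
\label{thm:hom}
The functor $\uHom(L,K)$ is a disjoint union of affine $\bfk$-schemes of finite
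type. Each connected component contains exactly one closed orbit for
conjugation by $K$.
\end{theorem}

Let $f:L_S\to K_S$ be a homomorphism and let $s$ be a geometric point of $S$.
Some conjugate of $f_s$ maps $T_L$ into $T_K$. We call the resulting linear map
$\tau:X_*(T_L)_\QQ\to X_*(T_K)_\QQ$ a \emph{type} of $f$ at $s$. The types at
$s$ form one orbit of the Weyl group of $K$. We identify rational cocharacter
spaces along central isogenies.

\begin{lemma}\label{lem:types}
Let $L\to L_1$ and $K_1\to K$ be central isogenies of connected reductive
groups, with corresponding maximal tori $T_{L_1}$ and $T_{K_1}$.
\begin{enumerate}
\item The set of types of $f$ is locally constant on $S$. If $\tau$ is a type
at every point, then \'etale locally a conjugate of $f$ restricts on $T_L$ to
the constant homomorphism given by $\tau$. If moreover $\tau=0$, then $f$ is
trivial.
\item There is at most one lift of $f$ to a homomorphism $L_S\to K_{1,S}$. A
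lift exists if $L$ is semisimple and simply connected.
\item If $\tau$ is a type at every point and
$\tau X_*(T_{L_1})\subset X_*(T_{K_1})$, then $f$ is induced by a unique
homomorphism $L_{1,S}\to K_{1,S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The scheme $\uHom(T_L,K)$ is smooth, and its orbit maps are smooth; see
\cite[XI, Sections 4 and 5]{SGA3} or \cite[Theorem 2]{Brion}. This gives the
first two assertions. If $\tau=0$, then $f$ is trivial after composition with
$L\times T_L\to L$, $(g,t)\mapsto gtg^{-1}$. This map is dominant, so it is
injective on functions, and it stays so after base change from $\bfk$. Hence
$f$ is trivial.

(ii) Embed the kernel $\mu$ of $K_1\to K$ in a torus $D$. Two lifts differ by a
homomorphism $L_S\to\mu_S\subset D_S$ of type zero, so they agree. For
existence, let $E=L_S\times_{K_S}K_{1,S}$ and $E_1=(E\times D_S)/\mu$. The
group $E_1$ is a central extension of $L_S$ by a torus, so it is a reductive
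group scheme. Its derived group lies in $E$, since $E_1/E=(D/\mu)_S$, and maps
to $L_S$ by a central isogeny. As $L$ is simply connected, this isogeny is an
isomorphism. Its inverse gives the lift.

(iii) By uniqueness and descent, we may work \'etale locally. Since $K$ acts on
$K_1$ by conjugation, we may then assume that $f|_{T_L}$ is given by $\tau$.
Let $f_T:T_{L_1}\to T_{K_1}$ be the homomorphism defined by $\tau$, and let $Z$
be the radical of $L$. Lift $f$ on $Z$ by means of $f_T$, and on $L_{\simc}$ by
(ii). By uniqueness, the second lift agrees with $f_T$ on the maximal torus,
and it is unchanged under conjugation by the image of $Z$. We obtain a
homomorphism $(Z\times L_{\simc})_S\to K_{1,S}$ which is given by $f_T$ on the
maximal torus. It therefore kills the kernel of $Z\times L_{\simc}\to L_1$.
\end{proof}

\section{Classification for connected reductive groups}\label{sec:class}

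In this section $G$ is connected and reductive. We show that each simple factor
of $H$ acts on one simple factor of $G$ by translations from one side, and that
the remaining actions are triangular. We then pass to families.

Put $A=G/G'$ and write $G_{\simc}=G_1\times\dots\times G_n$ with $G_i$ almost
simple. Let $\bG_i$ be the adjoint group of $G_i$, so that
$G_{\ad}=\prod_i\bG_i$. There is a central isogeny
\[
 q=(q_0,q_1,\dots,q_n):G\longrightarrow
 \bG:=A\times\bG_1\times\dots\times\bG_n .
\]
Fix a Borel subgroup $T\ltimes U$ of $G$, with $T$ a maximal torus.

\subsection{The triangular structure}

Suppose that $(H,\phi_\pm)$ is an exact pair with $H$ reductive. For
$\epsilon\in\{+,-\}^n$, let
\[
 \gamma_\epsilon:H_{\simc}\longrightarrow G_{\simc}
\]
be the lift of the homomorphism $H_{\simc}\to G_{\ad}$ with components
$q_i\phi_{\epsilon_i}$. It exists over any base by Lemma~\ref{lem:types}(ii),
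because $H_{\simc}$ is \'etale locally constant.

\begin{proposition}\label{prop:tri}
Let $(H,\phi_\pm)$ be an exact pair on $G$ over $\bfk$.
\begin{enumerate}
\item The group $H$ is connected and reductive, and the homomorphism
$\nu=q_0\delta$ induces an isomorphism $H/H'\to A$.
\item There is a unique $\epsilon$ such that $\gamma_\epsilon$ is an
isomorphism.
\item Put $H_j=\gamma_\epsilon^{-1}(G_j)$. The factors can be numbered so that
$q_i\phi_{-\epsilon_i}$ is trivial on $H_j$ whenever $1\le i\le j\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $H$ is smooth, affine and connected, since it is isomorphic to $G$ as
a scheme. Choose a Borel subgroup $T_H\ltimes U_H$ of $H$. The assertions are
invariant under $G\times G$, so we may assume that $\phi_\pm(T_H)\subset T$ and
$\phi_\pm(U_H)\subset U$.

\emph{Step 1: reductivity.} The map $\delta$ embeds $T_H$ in $T$ and $U_H$ in
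$U$ as closed subschemes. On the other hand,
\[
 \dim T_H+2\dim U_H-\dim R_u(H)=\dim H=\dim T+2\dim U .
\]
Hence $R_u(H)$ is trivial, and $\delta$ restricts to isomorphisms $T_H\to T$
and $U_H\to U$.

The homomorphism $\nu$ is surjective, and its kernel $\delta^{-1}(G')$ is
isomorphic to $G'$ as a scheme. This kernel is a smooth connected normal
subgroup, so it is reductive. All units on a semisimple group are constant, so
the kernel has no nontrivial characters. It is therefore semisimple, and it
equals $H'$. This proves (i).

\emph{Step 2: matching the factors.} Let $\ell$ be a prime invertible in
$\bfk$. For an almost simple group, \'etale cohomology with coefficients in
$\QQ_\ell$ vanishes in degrees one and two and has dimension one in degree
three. Isogenies of connected groups induce isomorphisms on this cohomology
\cite[Sommes trig., 8.2]{SGA4h}. Write $H_{\simc}=H_1\times\dots\times H_{n'}$
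with $H_j$ almost simple. The composite
\[
 H_{\simc}\longrightarrow H'\xrightarrow{\ \delta\ }G'\longrightarrow G_{\ad}
\]
induces an isomorphism
\[
 \bigoplus_i\mathrm H^3(\bG_i,\QQ_\ell)\longrightarrow
 \bigoplus_j\mathrm H^3(H_j,\QQ_\ell).
\]
Thus $n'=n$. If both $q_i\phi_+$ and $q_i\phi_-$ are trivial on $H_j$, then the
$(i,j)$ entry of this isomorphism is induced by a constant map and vanishes.
Choose a nonzero term of the determinant. After renumbering the $H_j$, we get
signs $\epsilon_i$ such that $q_i\phi_{\epsilon_i}$ is nontrivial on $H_i$.

A nontrivial homomorphism from an almost simple group has finite kernel. So
$\dim H_i\le\dim\bG_i$, with equality for all $i$ because $\dim H'=\dim G'$.
Consequently $q_i\phi_{\epsilon_i}$ gives an isogeny $H_i\to\bG_i$. Note also
that $\bG_i$ has trivial center. Hence a homomorphism $H\to\bG_i$ that is
surjective on one factor $H_j$ is trivial on all the other factors.

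\emph{Step 3: absence of cycles.} Draw an arrow $j\to i$ when
$q_i\phi_{-\epsilon_i}$ is nontrivial on $H_j$, allowing $j=i$. Suppose that
$C$ is the vertex set of a directed cycle. Dimensions do not decrease along
arrows, so they are constant on $C$. For $i\in C$, both $q_i\phi_+$ and
$q_i\phi_-$ are then surjective, and both are trivial on every $H_j$ with
$j\notin C$.

Let $K\subset G$ be generated by $T$ and the images of the $G_j$ with
$j\notin C$. Define $K_H\subset H$ in the same way. We have
\[
 K(\bfk)=\{g\in G(\bfk):q_i(g)\in q_i(T)\text{ for all }i\in C\},
\]
so $\delta(K_H)\subset K$. These are closed connected subgroups of the same
dimension, whence $K_H=\delta^{-1}(K)$.

Let $w\in N_H(T_H)$ represent the longest element of the Weyl group of $H$. For
$i\in C$, the element $q_i\phi_\pm(w)$ normalizes $q_i(T)$. Its Bruhat cell is
dense, since it contains the image of the dense cell of $H$. Thus
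$q_i\phi_+(w)$ and $q_i\phi_-(w)$ both represent the longest element for
$\bG_i$, and $q_i\delta(w)\in q_i(T)$. It follows that $w\in K_H$. This is
impossible, because the longest element is nontrivial on each factor indexed by
$C$. So there are no cycles, and we may number the factors so that $j<i$ for
every arrow $j\to i$.

\emph{Step 4: the isogenies are central.} The groups $U_H$ and $U$ are products
of maximal unipotent subgroups of the $H_i$ and of the $\bG_i$, respectively.
By Step 3, the differential at $e$ of the isomorphism $\delta:U_H\to U$ is
block triangular. Its diagonal blocks are square, and up to sign they are the
differentials of the isogenies $H_i\to\bG_i$ on these subgroups. So each of
these isogenies is separable on the positive root groups, and by conjugation on
all root groups. It is therefore central, and its lift $H_i\to G_i$ is an
isomorphism. This proves (iii) and the existence in (ii).

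Finally, let $\epsilon'\ne\epsilon$, and let $i$ be the first index at which
they differ. The first $i$ components of $\gamma_{\epsilon'}$ factor through
$H_1\times\dots\times H_{i-1}$. By dimension, $\gamma_{\epsilon'}$ is not
surjective.
\end{proof}

\subsection{The parameter scheme}

Let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices, and put
$m=[P^\vee:Q^\vee]$. Define $\tG=A\times G_{\simc}$ and the central isogeny
\[
 \iota=(\iota_0,\dots,\iota_n):\tG\longrightarrow\bG,\qquad
 (a,g_1,\dots,g_n)\longmapsto(a^m,\bar g_1,\dots,\bar g_n).
\]
Let $\tT$ and $\bT$ be the maximal tori corresponding to $T$. Through $\iota$
and $q$, the tori $\tT$, $T$ and $\bT$ have the same rational cocharacter space
$V=V_0\oplus\dots\oplus V_n$. Let $p_i$ be the projection onto $V_i$. With
$Y=X_*(T)$ and $Y_0=p_0Y$, we have
\[
 X_*(\tT)=mY_0\oplus Q^\vee,\qquad Y\subset X_*(\bT)=Y_0\oplus P^\vee .
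\]

Given $\epsilon\in\{+,-\}^n$ and a homomorphism
$\psi=(\psi_0,\dots,\psi_n):\tG_S\to\bG_S$, define homomorphisms
$\psi^\pm:\tG_S\to\bG_S$ by
\begin{equation}\label{eq:psi}
 (\psi_0^+,\psi_0^-)=(\iota_0\cdot\psi_0,\psi_0),\qquad
 (\psi_i^+,\psi_i^-)=
 \begin{cases}
 (\iota_i,\psi_i)&\text{if }\epsilon_i=+,\\
 (\psi_i,\iota_i)&\text{if }\epsilon_i=-.
 \end{cases}
\end{equation}
Here the dot is the pointwise product in $A$. A type
$\tau\in\operatorname{End}(V)$ of $\psi$ gives types $\tau^\pm$ of $\psi^\pm$
by the same formulas, with $p_i$ in place of $\iota_i$. In particular,
\[
 p_0(\tau^+-\tau^-)=p_0,\qquad
 p_i(\tau^+-\tau^-)=\epsilon_i(p_i-p_i\tau)\quad(i\ge1).
\]

\begin{definition}\label{def:N}
Let $\cN_\epsilon\subset\uHom(\tG,\bG)$ be the subfunctor of homomorphisms that
have, at every geometric point, a type $\tau$ with the following properties.
\begin{enumerate}
\item (Triangularity.) For some numbering of the simple factors,
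$p_i\tau p_j=0$ whenever $1\le i\le j\le n$.
\item (Integrality.) The map $R=\tau^-(\tau^+-\tau^-)^{-1}$ satisfies
$RY\subset Y$.
\end{enumerate}
\end{definition}

Triangularity makes $\tau^+-\tau^-$ block triangular with diagonal blocks
$\pm\id$, so $R$ is defined. By Lemma~\ref{lem:types}(i), $\cN_\epsilon$ is an
open and closed subscheme. For a torus, integrality is the lattice condition of
\cite[Theorem 3.8]{BGW}.

\begin{theorem}\label{thm:class}
For every connected reductive group $G$, there is an isomorphism of functors
\[
 \RB_G\simeq\coprod_{\epsilon\in\{+,-\}^n}\cN_\epsilon .
\]
If $B$ corresponds to $(\epsilon,\psi)$, then $(\psi^+,\psi^-)$ has a unique
lift $\tG_S\to(G\times G)_S$, and $H_B$ is the image of this lift. An element
$(a,b)\in G\times G$ fixes $\epsilon$ and acts by
\begin{equation}\label{eq:action}
 \psi\longmapsto\Ad_{c'}\circ\psi\circ\Ad_c^{-1},
\end{equation}
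where $c,c'\in G_{\ad}$ are given by $(c_i,c_i')=(q_i(a),q_i(b))$ for
$\epsilon_i=+$ and by $(c_i,c_i')=(q_i(b),q_i(a))$ for $\epsilon_i=-$. In
particular, the $(G\times G)$-orbits in $\cN_\epsilon(\bfk)$ are the conjugacy
classes of homomorphisms.
\end{theorem}

\begin{proof}
\emph{From an operator to $(\epsilon,\psi)$.} Let $(H,\phi_\pm)$ be an exact
pair on $G_S$. Apply Proposition~\ref{prop:tri} to its geometric fibers. We
find that $H$ is a reductive group scheme and that $\nu=q_0\delta$ induces an
isomorphism $H/H'\to A_S$. Let $S_\epsilon$ be the open subset where
$\Lie(\gamma_\epsilon)$ is invertible. An \'etale isogeny from a connected
group onto $G_{\simc}$ is an isomorphism. So $\gamma_\epsilon$ is an
isomorphism over $S_\epsilon$, and the sets $S_\epsilon$ partition $S$ by
Proposition~\ref{prop:tri}(ii). Assume from now on that $S=S_\epsilon$.

Let $Z_H$ be the radical of $H$. The kernel of the isogeny $\nu:Z_H\to A_S$ is
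central in $H'$, so it is killed by $m$. Hence there is a unique homomorphism
$\sigma:A_S\to Z_H$ with $\nu\sigma(a)=a^m$. The maps $\sigma$ and
$\gamma_\epsilon^{-1}$ combine to a central isogeny $\pi:\tG_S\to H$ with
$\nu\pi=\iota_0$. For $i\ge1$, the homomorphism $q_i\phi_{\epsilon_i}\pi$
agrees with $\iota_i$ on $G_{\simc}$. It is trivial on $A$, since $\bG_i$ has
trivial scheme-theoretic center. Thus there is a unique $\psi$ such that
\begin{equation}\label{eq:def-psi}
 q\phi_\pm\pi=\psi^\pm .
\end{equation}
This construction commutes with base change. The action of $(a,b)$ leaves $\nu$
unchanged, replaces $\gamma_\epsilon$ by $\Ad_c\circ\gamma_\epsilon$, and so
replaces $\pi$ by $\pi\circ\Ad_c^{-1}$. This gives \eqref{eq:action}.

We check that $\psi\in\cN_\epsilon(S)$ at a geometric point. Triangularity is
Proposition~\ref{prop:tri}(iii). By \eqref{eq:action}, we may assume that
$\psi(\tT)\subset\bT$, with cocharacter map $\tau$. Then $\phi_\pm$ map
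$T_H=\pi(\tT)$ into $T$. So $\delta:T_H\to T$ is a closed immersion of tori of
equal dimension, hence an isomorphism. The endomorphism $\phi_-\delta^{-1}$ of
$T$ induces $R$ on cocharacters, which proves integrality.

By Lemma~\ref{lem:types}(ii), $(\phi_+\pi,\phi_-\pi)$ is the only lift of
$(\psi^+,\psi^-)$. Its image as an fppf sheaf is $H_B$. Therefore
$B\mapsto(\epsilon,\psi)$ is injective.

\emph{From $(\epsilon,\psi)$ to an operator.} Let $\psi\in\cN_\epsilon(S)$.
After decomposing $S$ into open and closed subsets, we may assume that a single
$\tau$ as in Definition~\ref{def:N} is a type at every point. Put
\[
 \Lambda=(\tau^+-\tau^-)^{-1}Y .
\]
Then $\tau^-\Lambda=RY$ and $\tau^+\Lambda=(\id+R)Y$ lie in $Y$. We claim that
\begin{equation}\label{eq:lattices}
 X_*(\tT)\subset\Lambda\subset X_*(\bT).
\end{equation}
We have $p_0\Lambda=Y_0$, and
$p_i\Lambda=p_i\tau^{\epsilon_i}\Lambda\subset p_iY\subset P^\vee$ for $i\ge1$.
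This gives the second inclusion. The restrictions of $\psi^\pm$ to $G_{\simc}$
lift to $G$, so $\tau^\pm Q^\vee\subset Y$ and hence $Q^\vee\subset\Lambda$.
For $y\in Y_0$, choose $\lambda\in\Lambda$ with $p_0\lambda=y$. Then
$m(\lambda-y)\in mP^\vee\subset Q^\vee$, so $my\in\Lambda$. This proves
\eqref{eq:lattices}.

It follows that $\iota$ factors through a central isogeny $\pi:\tG\to H$ such
that $T_H=\pi(\tT)$ has cocharacter lattice $\Lambda$. By
Lemma~\ref{lem:types}(iii), there are unique homomorphisms
$\phi_\pm:H_S\to G_S$ satisfying \eqref{eq:def-psi}.

We prove exactness on a geometric fiber. Conjugating $\phi_+$ and $\phi_-$, we
may assume that $\psi$ maps $\tT$ to $\bT$ by $\tau$. By triangularity and
Lemma~\ref{lem:types}(i), $\psi_i(h)$ depends only on $h_0,\dots,h_{i-1}$,
where $h=(h_0,\dots,h_n)\in\tG$ and $i\ge1$. If $\pi(h)*x=x$, then
\begin{equation}\label{eq:stab}
 h_0^m=e,\qquad
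 \bar h_i=\Ad_{q_i(x)}^{\epsilon_i}\psi_i(h_0,\dots,h_{i-1})
 \quad(1\le i\le n),
\end{equation}
where we read $\epsilon_i$ as $\pm1$. For each $x$, these recursive equations
have finitely many solutions over the algebraically closed field. Since
$\dim H=\dim G$, all orbits are open, so the action is transitive. For $x=e$,
induction on $i$ shows that every solution of \eqref{eq:stab}, with values in
any scheme, lies in $\tT$. As $\pi$ is faithfully flat, the scheme-theoretic
stabilizer of $e$ lies in $T_H$. But $\delta:T_H\to T$ is an isomorphism by the
choice of $\Lambda$. The stabilizer is thus trivial, and the pair is exact.

For this pair, $\gamma_\epsilon$ is the identity of $G_{\simc}$ and
$\nu\pi=\iota_0$. Hence the first construction returns $(\epsilon,\psi)$. The
last assertion of the theorem holds because $(c,c')$ runs through
$G_{\ad}(\bfk)^2$, and $\psi\circ\Ad_c^{-1}$ is conjugate to $\psi$.
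\end{proof}

\subsection{The invertible locus}

An operator is invertible exactly when $\phi_-$ is an isomorphism. Its exact
pair can then be written uniquely as $(G,\theta,\id)$, and the gauge action
conjugates $\theta$. This is the dictionary of \cite[Section 4]{BGW}. We can
now say which endomorphisms occur.

\begin{corollary}\label{cor:inv}
The functor $\RB_G^\times$ is open and closed in $\RB_G$. It is isomorphic to
the open and closed subscheme of $\uHom(G,G)$ formed by those $\theta$ for
which $\theta^n$ is trivial on $G'$ and $a\mapsto\theta(a)a^{-1}$ is an
automorphism of $A$.
\end{corollary}

\begin{proof}
If $\phi_-$ is an isomorphism, then $\epsilon=(-,\dots,-)$. For this sign
vector, $\psi^-=(\psi_0,\iota_1,\dots,\iota_n)$ is locally constant on the
base. By the proof of Theorem~\ref{thm:class}, so are $H$ and $\phi_-$. This
gives the first assertion.

The two conditions on $\theta$ are open and closed by
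Lemma~\ref{lem:types}(i), so it suffices to compare them with exactness on
geometric fibers. They are necessary by Proposition~\ref{prop:tri}. Conversely,
assume that they hold. Then $\delta$ is invertible on $G'$, with inverse
\[
 y\longmapsto\bigl(\theta^{n-1}(y)\cdots\theta(y)\,y\bigr)^{-1}.
\]
The stabilizer of $e$ lies in $G'$ by the condition on $A$, so it is trivial.
The same condition and the equality $\delta(hG')=\delta(h)G'$ show that
$\delta$ is surjective. Hence the pair is exact.
\end{proof}

\section{Moduli of Rota--Baxter operators}\label{sec:moduli}

We return to an arbitrary algebraic group $G$ and consider the quotient stacks
\[
 \cM_{\RB}(G)=[\RB_G/G],\qquad\cM_{\RB}^\times(G)=[\RB_G^\times/G]
\]
for the gauge action. We first decide when they have moduli spaces, and then
compute these spaces in characteristic zero.

\subsection{Existence of the moduli space}

We use Alper's good and adequate moduli spaces \cite{AlpG,AlpA}. Both are
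quasi-compact and quasi-separated morphisms $f:\mathcal X\to M$ to an algebraic
space with $\cO_M=f_*\cO_{\mathcal X}$. For a good moduli space, $f_*$ is exact
on quasi-coherent sheaves. For an adequate one, given a surjection
$\mathcal A\to\mathcal A'$ of quasi-coherent algebras, each section of
$f_*\mathcal A'$ over an affine \'etale chart has a positive power that lifts
to $f_*\mathcal A$. The two notions agree in characteristic zero. We need the
following facts from \cite[Sections 12 and 13]{AlpG} and
\cite[Main Theorem and Section 9]{AlpA}.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item If a reductive group $G$ acts on an affine scheme $X$ of finite type,
then $[X/G]\to\Spec\cO(X)^G$ is an adequate moduli space. Its target is of
finite type, with $\bfk$-points corresponding to the closed orbits. It is good
if $G$ is linearly reductive.
\item The morphism $\rB G\to\Spec\bfk$ is an adequate (respectively, good)
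moduli space if and only if $G$ is reductive (respectively, linearly
reductive).
\item If $G$ is reductive and $N$ is a smooth closed subgroup, then $G/N$ is
affine if and only if $N$ is reductive.
\end{enumerate}

\begin{theorem}\label{thm:exist}
For an algebraic group $G$ in any characteristic, the following are equivalent.
\begin{enumerate}
\item The group $G$ is reductive.
\item The stack $\cM_{\RB}(G)$ is algebraic and has an adequate moduli space
$M_{\RB}(G)$.
\item The stack $\cM^\times_{\RB}(G)$ is algebraic and has an adequate moduli
space $M^\times_{\RB}(G)$.
\end{enumerate}
In this case, $\RB_G$ and $M_{\RB}(G)$ are disjoint unions of affine schemes of
finite type, and $M^\times_{\RB}(G)$ is open and closed in $M_{\RB}(G)$. Each
of the two moduli spaces is good if and only if $G$ is linearly reductive. If
$G$ is connected, the underlying space of $M^\times_{\RB}(G)$ is discrete.
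\end{theorem}

\begin{proof}
Let $G$ be reductive. By Theorems~\ref{thm:hom} and~\ref{thm:class} and
Lemma~\ref{lem:components}, $\RB_G$ is a scheme whose connected components are
open, affine and of finite type. Each component has finitely many translates
under $G$. So $\RB_G$ is a disjoint union of $G$-stable affine schemes of
finite type, and (A1) applies to each of them.

The homomorphism $\phi_-$ is an isomorphism exactly when it is so on identity
components and on component groups. The first condition is open and closed by
Corollary~\ref{cor:inv}. So is the second, because the map induced by $B$ on
$G/G^0$ is locally constant on the base. Thus $\RB_G^\times$ is a $G$-stable
open and closed subscheme. This proves (ii), (iii) and the structural
assertions, and shows that the moduli spaces are good for linearly reductive
$G$. If $G$ is connected, each component of $\RB_G^\times$ contains just one
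closed orbit, by Corollary~\ref{cor:inv} and Theorem~\ref{thm:hom}. Its
quotient then has just one point.

For the converses, consider the invertible operator $B(g)=g^{-1}$. It has
$H_B=\{e\}\times G$, so the gauge action fixes it. Equality with $B$ is a
closed condition, so $\rB G$ is a closed substack of both stacks. Suppose that
one of them has an adequate or good moduli space $M$. Pushforward along a
closed immersion is exact, and $\rB G\to M$ factors through a $\bfk$-point of
$M$. Hence the lifting property, or the exactness property, passes to
$\rB G\to\Spec\bfk$. Now apply (A2).
\end{proof}

\subsection{The quotient stack in characteristic zero}

\begin{theorem}\label{thm:moduli}
Let $G$ be a reductive group, not necessarily connected, in characteristic
zero.
\begin{enumerate}
\item The scheme $\RB_G$ is smooth, and every $(G\times G)$-orbit in it is
open, closed and affine.
\item Choose an operator $B_i$ in each orbit. Let $N_i$ be the normalizer of
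$H_{B_i}$ in $G\times G$, and put
\[
 C_i=\{a\in G:(a,e)\in N_i\},\qquad F_i=\operatorname{pr}_2(N_i).
\]
These three groups are reductive, and $F_i$ is a subgroup of finite index in
$N_G(B_i(G))$.
\item With $N_i$ acting on $G$ by right translation through
$\operatorname{pr}_2$, the good moduli space is
\[
 \cM_{\RB}(G)\simeq\coprod_i[G/N_i]\longrightarrow
 M_{\RB}(G)=\coprod_iG/F_i .
\]
It is a gerbe, whose pullback along $G\to G/F_i$ is $G\times\rB C_i$. For every
algebraically closed extension $\Omega$ of $\bfk$, the $\Omega$-points of
$M_{\RB}(G)$ are the gauge classes of operators on $G_\Omega$.
\item The dimension of $M_{\RB}(G)$ at $B\in\RB_G(\bfk)$ is
$\dim G-\dim N_G(B(G))$. The gauge orbit of $B$ is open if and only if $G^0$
normalizes $B(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $D=G\times G$. Let $B\in\RB_G(\bfk)$ and $H=H_B$, and write $\mathfrak d$
and $\mathfrak h$ for the Lie algebras. The group $H$ is reductive by
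Proposition~\ref{prop:tri}, applied to $B|_{G^0}$.

A tangent vector at $B$ is given by a smooth closed subgroup $H_t$ of $D$ over
$\bfk[t]/(t^2)$ that reduces to $H$. The points of $H_t$ above a point $h$ of
$H$ have the form $(1+tX)h$, where $X$ runs through a coset of $\mathfrak h$.
These cosets define a morphism $c:H\to\mathfrak d/\mathfrak h$, which
determines $H_t$. Stability under multiplication gives
\[
 c(hh')=c(h)+\Ad(h)c(h').
\]
Since $H$ is linearly reductive, there is $X_0\in\mathfrak d$ with
$c(h)\equiv X_0-\Ad(h)X_0$ modulo $\mathfrak h$. So $H_t$ is the conjugate of
$H$ by $1+tX_0$. Hence the tangent space of $\RB_G$ at $B$ equals that of the
smooth orbit $D\cdot B$. It follows that $\RB_G$ is smooth at $B$ and that the
orbit is open. As this holds for every $B$, each orbit is a finite union of
connected components. These are affine by Theorem~\ref{thm:exist}, which proves
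(i).

Drop the index $i$. The orbit is $D/N$, so $N$ is reductive by (A3). Its normal
subgroup $C$ and its quotient $F$ are reductive too. The reductive group
$J=B(G)=\operatorname{pr}_2(H)$ is normalized by $F$. Moreover, $F$ contains
$J$, and it contains $Z_G(J)$ because $\{e\}\times Z_G(J)$ centralizes $H$. The
group $J$ acts trivially on $\Lie N_G(J)/\Lie J$. By complete reducibility,
\[
 \Lie N_G(J)=\Lie J+\Lie Z_G(J)\subset\Lie F .
\]
This proves (ii).

Since $(G\times\{e\})\backslash D=G$, we have $[(D/N)/G]\simeq[G/N]$. The ring
of gauge invariants on $D/N$ is $\cO(G)^F$, and its spectrum is $G/F$ because
$F$ is reductive. The morphism
\[
 G\times G/C\longrightarrow G\times_{G/F}D/N,\qquad
 (b,aC)\longmapsto\bigl(b,(a,b)N\bigr),
\]
is an isomorphism under which the gauge action becomes left translation on
$G/C$. So the pullback of the stack is $G\times\rB C$, and every geometric
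fiber of $D/N\to G/F$ is a single gauge orbit. This proves (iii). Such a fiber
is open exactly when $G/F$ is finite, so (iv) follows from (ii).
\end{proof}

If $B_i$ is invertible, then $H_{B_i}=\{(\theta_i(x),x)\}$. Hence $F_i=G$ and
$C_i=Z_G(\theta_i(G))$. This recovers \cite[Theorem 5.2]{BGW} and extends its
decomposition of $\cM^\times_{\RB}(G)$ to disconnected groups. For arbitrary
families, rigidity takes the following form.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:moduli}, every Rota--Baxter operator
over a connected $\bfk$-scheme $S$ is, \'etale locally on $S$, a
$(G\times G)$-translate of one fixed operator $B\in\RB_G(\bfk)$. If $G$ is
connected and $B(G)$ is normal, gauge transformations suffice.
\end{corollary}

\begin{proof}
The map $S\to\RB_G$ factors through one orbit, and the smooth surjection from
$G\times G$ onto this orbit has sections \'etale locally. In the second case
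$F=G$, so the orbit is the gauge orbit $G/C$.
\end{proof}

\section{Representability for nonreductive groups}\label{sec:nonred}

In this section $\bfk$ has characteristic zero. A nonreductive group has no
good moduli space by Theorem~\ref{thm:exist}, but its stack may still be
algebraic, as it is for vector groups \cite[Section 6.3]{BGW}. We determine
when this happens.

\begin{theorem}\label{thm:rep}
For an algebraic group $G$ in characteristic zero, the following are
equivalent.
\begin{enumerate}
\item The group $G^0$ is reductive or unipotent.
\item The functor $\RB_G$ is a scheme locally of finite type.
\item The stack $\cM_{\RB}(G)$ is algebraic.
\end{enumerate}
\end{theorem}

We use the following observation. Let $K\subset\GL_{d,S}$ be a closed subgroup
scheme over an affine $\bfk$-scheme, and let $X\in\Lie K$ be a nilpotent
matrix. Then $s\mapsto\exp(sX)$ takes values in $K$. Indeed, the invariant
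derivation attached to $X$ preserves the ideal of $K$. So for $f$ in this
ideal, all Taylor coefficients $(X^jf)(e)/j!$ of the polynomial $f(\exp sX)$
vanish.

\subsection{Unipotent groups}

Let $\RB_{\mathfrak g}$ be the affine scheme of weight-one Rota--Baxter
operators on $\mathfrak g=\Lie G$. Its points are the linear maps $R$ for which
$\mathfrak h_R=\{(x+Rx,Rx)\}$ is a subalgebra of
$\mathfrak g\oplus\mathfrak g$. For operators preserving a complete filtration,
integration was carried out in \cite{GKST}. No compatibility with a filtration
is assumed here.

\begin{proposition}\label{prop:unip}
If $G$ is unipotent, differentiation is an isomorphism
$\RB_G\to\RB_{\mathfrak g}$.
\end{proposition}

\begin{proof}
Let $R\in\RB_{\mathfrak g}(S)$. By the Baker--Campbell--Hausdorff formula,
$H=\exp\mathfrak h_R$ is a smooth closed subgroup of $(G\times G)_S$. On each
geometric fiber, the stabilizer of $e\in G$ is unipotent with zero Lie algebra,
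so it is trivial. The orbit of $e$ is open by dimension. It is also closed,
being an orbit of a unipotent group on an affine variety. Thus $H$ gives an
exact pair, and the differential of its operator is $R$. Conversely, let $B$ be
any operator and put $R=d_eB$. Then $\Lie H_B=\mathfrak h_R$, so
$\exp\mathfrak h_R\subset H_B$ by the observation. Both groups map
isomorphically to $G_S$ under $\delta$, so they coincide.
\end{proof}

\subsection{Groups of mixed type}

In the remaining case we construct a formal family that does not come from a
family over $\bfk[[t]]$. The obstruction is modeled on the familiar one for
$\uHom(\Ga,\Gm)$; compare \cite{Brion,Cot}.

\begin{proposition}\label{prop:mixed}
If $G^0$ is neither reductive nor unipotent, then $\RB_G$ is not an algebraic
space.
\end{proposition}

\begin{proof}
By Mostow's theorem \cite{Mos}, $G=L\ltimes U$, where $U$ now denotes the
unipotent radical and $L$ is reductive. By hypothesis, $U\ne\{e\}$ and $L$
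contains a nontrivial torus $T$. A $T$-stable hyperplane in $U/[U,U]$ gives a
subgroup $U_1\subset U$ of codimension one that is normal in $TU$. Choose
$v\in\Lie U\setminus\Lie U_1$ and $0\ne z\in\Lie T$.

Put $S_r=\Spec\bfk[t]/(t^r)$. In a faithful representation, $v+tz$ is a
nilpotent matrix over $S_r$. So $\eta(s)=\exp(s(v+tz))$ is a homomorphism
$\Ga\to TU$ over $S_r$. Let $\Ga$ act on $U_1$ by conjugation through $\eta$,
and define over $S_r$
\[
 H=L\times(U_1\rtimes\Ga),\qquad
 \phi_+(l,u,s)=l,\qquad\phi_-(l,u,s)=u\,\eta(s).
\]
Modulo $t$, this is the exact pair of the factorization $G=LU$. It is therefore
exact over $S_r$, and we obtain compatible operators $B_r\in\RB_G(S_r)$.

For the same reason, $\delta$ maps $T\times(U_1\rtimes\Ga)$ isomorphically onto
$TU$. Hence $\beta_r(g)=gB_r(g)$ maps $U$ into $T$. If $g=\delta(l,u,s)$ lies
in $U$, then projection to $TU/U=T$ gives
\[
 \beta_r(g)=l=\exp(stz).
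\]
Here $s$ is a function of $g\in U$ that is nonzero modulo $t$. So $\beta_2$ is
not the constant map $e$ on $U$.

Suppose that $\RB_G$ is an algebraic space. Lift $B_1$ to an affine \'etale
chart. All the $B_r$ then lift uniquely, so they come from an operator $B$ over
$\bfk[[t]]$. The map $\beta(g)=gB(g)$ sends $U$ into $T$, because it does so
modulo every power of $t$. But $U$ is an affine space, and all units in a
polynomial ring over $\bfk[[t]]$ are constant. So $\beta$ is constant on $U$,
with value $\beta(e)=e$. This contradicts the computation of $\beta_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Theorem~\ref{thm:exist}, Proposition~\ref{prop:unip} and
Lemma~\ref{lem:components} show that (i) implies (ii). Clearly (ii) implies
(iii). If (iii) holds, then the sheaf $\RB_G$ is a $G$-torsor over an algebraic
stack, so it is an algebraic space. Proposition~\ref{prop:mixed} now gives (i).
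\end{proof}

\section{Examples}\label{sec:ex}

The examples below exhibit moduli of positive dimension, the effect of the
lattice condition, and the singularities that appear in positive
characteristic.

\subsection{Simple groups and general linear groups}

If $G$ is connected and almost simple, triangularity forces $\psi$ to be
trivial. So in every characteristic $\RB_G$ consists of two reduced points, the
constant map and the inversion.

Let $G=\GL_d$ with $d\ge2$. By triangularity, $\phi_{-\epsilon}$ is trivial on
$H'$, so it factors through $\nu=\det\circ\,\delta$. The operators are
therefore
\[
 B(g)=\lambda(\det g)\qquad\text{and}\qquad B(g)=g^{-1}\lambda(\det g),
\]
where $\lambda$ is a cocharacter, and direct substitution shows that every
$\lambda$ occurs. The gauge action is trivial on the first family and
conjugates $\lambda$ in the second. Let $\lambda$ run through the dominant
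cocharacters, with centralizers $L_\lambda$. Then
\[
 \cM_{\RB}(\GL_d)\simeq
 \coprod_\lambda\bigl(\GL_d/L_\lambda\times\rB\GL_d\bigr)
 \ \amalg\ \coprod_\lambda\rB L_\lambda .
\]

\subsection{Semisimple groups}

\begin{proposition}\label{prop:sc}
Let $G=G_1\times\dots\times G_n$ be semisimple and simply connected.
\begin{enumerate}
\item Each $\cN_\epsilon$ is the scheme of endomorphisms $\psi$ of $G$ with
$\psi^n$ trivial.
\item In characteristic zero, $M_{\RB}(G)$ is discrete if and only if there is
no nontrivial homomorphism $G_j\to G_i$ with $i\ne j$.
\item In characteristic zero, let $G=L^n$ with $L$ almost simple, and put
$o=|\operatorname{Out}(L)|$. Then $M_{\RB}(G)$ has $2^n(1+no)^{n-1}$ connected
components, and $M^\times_{\RB}(G)$ has $(1+no)^{n-1}$ points.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:types}(ii), $\uHom(G,G_{\ad})=\uHom(G,G)$. Here
$Y=Q^\vee$ is the direct sum of the lattices $p_iY$ and is preserved by $\tau$,
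so triangularity implies integrality. A triangular $\psi$ has $\psi^n$ trivial.
If $\psi$ is not triangular at some geometric point, its nontrivial components
$G_j\to G_i$ contain a cycle $C$. As in Step 3 of Proposition~\ref{prop:tri},
$\psi$ then induces an isogeny of the quotient $\prod_{i\in C}G_i$, so it is
not nilpotent.

(ii) If there is no such homomorphism, $\RB_G$ consists of $2^n$ points. Given
a nontrivial $f:G_j\to G_i$, let it be the only nontrivial component of $\psi$,
and let $\epsilon_j$ be the only negative sign. Then $B(G)$ is the graph of
$f$, which is not normal. Apply Theorem~\ref{thm:moduli}(iv).

(iii) Each $\psi_i:L^n\to L$ is either trivial or a projection followed by an
automorphism. So the conjugacy classes of nilpotent $\psi$ correspond to rooted
forests on $\{1,\dots,n\}$ with edges labeled by $\operatorname{Out}(L)$. By
Cayley's formula, their number is
\[
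 \sum_{r=1}^n\binom{n-1}{r-1}n^{n-r}o^{n-r}=(1+no)^{n-1}.
\]
The claim follows from Theorems~\ref{thm:class} and~\ref{thm:moduli} and
Corollary~\ref{cor:inv}.
\end{proof}

\begin{example}\label{ex:so4}
Let $G$ be semisimple with $G_{\simc}=\SL_2\times\SL_2$, so that
$Q^\vee=\ZZ^2$. Take $\epsilon=(+,-)$ and $\psi(x,y)=(e,\bar x)$. Then
$R(u,v)=(0,u-v)$. For $G=\PGL_2\times\SL_2$ we have $Y=\frac12\ZZ\times\ZZ$,
and integrality fails. For $G=\mathrm{SO}_4$ we have
$Y=\ZZ^2+\ZZ(\frac12,\frac12)$, and integrality holds. In this case
$\Lambda=\frac12\ZZ\times\ZZ$. Thus $H_B\simeq\PGL_2\times\SL_2$, which is not
isomorphic to $G$.
\end{example}

\subsection{Positive characteristic}

Let $\bfk$ have characteristic $p>0$, and let $G=\SL_2\times\SL_{p+1}$. By
Proposition~\ref{prop:sc}(i), $\RB_G$ consists of four copies of
$X=\uHom(\SL_2,\SL_{p+1})$. The copy with $\epsilon=(-,-)$ is $\RB_G^\times$.
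The gauge action is trivial on the copy with $\epsilon=(-,+)$ by
\eqref{eq:action}, so $X$ is also open and closed in $M_{\RB}(G)$.

There are exactly three $\SL_2$-modules with composition factors $L(p)$ and
$L(p-2)$, because the extension group is one-dimensional in each direction
\cite[II.2.12--2.14]{Jan}. They are the direct sum,
$\operatorname{Sym}^p(\bfk^2)$, and the dual of the latter. The two nonsplit
modules have only scalar endomorphisms, so their orbits have equal dimension,
and both degenerate to the direct sum. The three orbits form an open and closed
subset of $X$ by Lemma~\ref{lem:types}(i). Hence two irreducible components of
$X$ meet, and both $\RB_G^\times$ and $M_{\RB}(G)$ are singular. The hypothesis
on the characteristic in Theorem~\ref{thm:moduli} therefore cannot be removed.

\begin{thebibliography}{GKST24}

\bibitem[Alp13]{AlpG}
J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier
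(Grenoble) \textbf{63} (2013), 2349--2402.

\bibitem[Alp14]{AlpA}
J. Alper, \emph{Adequate moduli spaces and geometrically reductive group
schemes}, Algebr. Geom. \textbf{1} (2014), 489--531.

\bibitem[BC12]{BC}
N. P. Byott and L. N. Childs, \emph{Fixed-point free pairs of homomorphisms and
nonabelian Hopf--Galois structures}, New York J. Math. \textbf{18} (2012),
707--731.

\bibitem[BDM22]{BDM}
D. Burde, K. Dekimpe, and M. Monadjem, \emph{Rigidity results for Lie algebras
admitting a post-Lie algebra structure}, arXiv:2205.04218.

\bibitem[BGW26]{BGW}
C. Bai, L. Guo, and C. Wang, \emph{Rota--Baxter operators on algebraic groups:
algebraization, cocycles, and moduli}, arXiv:2611.39114.

\bibitem[Bri22]{Brion}
M. Brion, \emph{Homomorphisms of algebraic groups: representability and
rigidity}, Michigan Math. J. \textbf{72} (2022), 51--76.

\bibitem[Con14]{Conrad}
B. Conrad, \emph{Reductive group schemes}, Autour des sch\'emas en groupes,
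Vol.~I, Panor. Synth\`eses 42/43, Soc. Math. France, 2014, 93--444.

\bibitem[Cot23]{Cot}
S. Cotner, \emph{Hom schemes for algebraic groups}, arXiv:2309.16458.

\bibitem[Del77]{SGA4h}
P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math.
569, Springer, 1977.

\bibitem[GG25]{GG}
A. Galt and V. Gubarev, \emph{On Rota--Baxter operators on finite simple groups
of Lie type}, arXiv:2509.04961.

\bibitem[GKST24]{GKST}
M. Goncharov, P. Kolesnikov, Y. Sheng, and R. Tang, \emph{Formal integration of
complete Rota--Baxter Lie algebras}, arXiv:2404.09261.

\bibitem[GLS21]{GLS}
L. Guo, H. Lang, and Y. Sheng, \emph{Integration and geometrization of
Rota--Baxter Lie algebras}, Adv. Math. \textbf{387} (2021), Paper No. 107834.

\bibitem[Gub18]{Gub}
V. Gubarev, \emph{Rota--Baxter operators on a sum of fields}, arXiv:1811.08219.

\bibitem[Jan03]{Jan}
J. C. Jantzen, \emph{Representations of algebraic groups}, second ed., Amer.
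Math. Soc., 2003.

\bibitem[Mos56]{Mos}
G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J.
Math. \textbf{78} (1956), 200--221.

\bibitem[MZL26]{MZL}
J. Ma, B. Zhang, and J. Liu, \emph{Affine Rota--Baxter groups and affine skew
braces}, arXiv:2606.22954.

\bibitem[Oni94]{Oni}
A. L. Onishchik, \emph{Topology of transitive transformation groups}, Johann
Ambrosius Barth, Leipzig, 1994.

\bibitem[SGA3]{SGA3}
M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes I--III}, Lecture
Notes in Math. 151--153, Springer, 1970.

\bibitem[Skr25]{Skr}
S. V. Skresanov, \emph{Rota--Baxter operators on compact simple Lie groups and
algebras}, arXiv:2506.14324.

\bibitem[Tsa18]{Tsang}
C. Tsang, \emph{Hopf--Galois structures of isomorphic type on a non-abelian
characteristically simple extension}, arXiv:1811.11399.

\end{thebibliography}
\end{document}
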